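\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\det}{\mathrm{det}}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\ark}{ark}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Sp}{Span}
\DeclareMathOperator{\Pf}{Pf}

\title{Partition rank of the determinant by back-substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many products of multilinear forms does it take to write the $n\times n$ determinant? Lampert and Moshkovitz proved that at least $\log_2(n)+1$ are needed, over any field. In this note we:
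\begin{itemize}
\item Give a direct, two-paragraph proof of their theorem. If there are fewer products, the rows can be numbered so that the $i$th product has a factor omitting the first $i$ rows. Back-substitution then gives an invertible matrix at which every product vanishes.
\item Give an independent short proof of the stronger bound of Chen and Zhao, the largest prime $p\le n$. It uses a field extension of degree $p$ and B\'ezout's theorem in place of the Chow ring of $\mathrm{PGL}_p$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $\F$ be any field, and view the determinant $\det_n$ as a multilinear form in the rows $x_1,\ldots,x_n\in\F^n$ of a matrix. A \emph{partition rank decomposition} of length $r$ is an identity
\[
\det_n=\sum_{i=1}^r Q_iR_i
\]
in which, for each $i$, the rows are split into two nonempty sets, $Q_i$ is a multilinear form in the first set, and $R_i$ is a multilinear form in the second. We say that a factor \emph{involves} the rows of its set. The least possible length is the \emph{partition rank}~\cite{Naslund} $\prk(\det_n)$. Expanding along a row shows that it is at most $n$. Our aim is a simpler proof of the main lower bound of Lampert and Moshkovitz~\cite[Theorem~2]{LM}.

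\begin{main}[see Theorem~\ref{thm:log}]\label{main:log}
Over any field, $\prk(\det_n)\ge\log_2(n)+1$ for all $n\ge2$.
\end{main}

The proof in~\cite{LM} builds on the restriction method of~\cite{Tao,Naslund} and is an induction on $n$. It takes a shortest decomposition, designates the smaller factor of each summand (with a rule for ties), and picks a minimal set among the row sets of these factors. After disposing of the case where this set is too large for a dimension count, it assigns values to those rows and changes basis by an element of $\mathrm{SL}_n$. It then verifies that what is left is a shorter decomposition of a smaller determinant.

We keep two ideas from~\cite{LM}: a summand should cost at most half of the rows, and a row can be chosen in a kernel while avoiding the span of the rows already chosen. Our observation is that halving, with the summands taken in \emph{any} order, makes the whole system $Q_1=\cdots=Q_r=0$ triangular. The system can then be solved in a single pass. No smaller determinant ever appears, and so the induction on $n$, the extremal choices, the case distinction, the change of basis and the final verification are all unnecessary. The complete proof is Section~\ref{subsec:lower}, and it quotes no outside result.

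The other proof of Theorem~\ref{main:log} that we know of goes through a stronger theorem of Chen and Zhao~\cite{CZ}. Recall that the \emph{strength} $\str(f)$ of a form $f$ is the least $r$ for which $f$ is a sum of $r$ products of two forms of positive degree, not necessarily multilinear.

\begin{main}[see Theorem~\ref{thm:prime} and Corollary~\ref{cor:prime}]\label{main:prime}
Over any field, and for every prime $p$, we have $\str(\det_p)=p$, and $\prk(\det_n)\ge p$ for all $n\ge p$.
\end{main}

Chen and Zhao compute the Chow ring of $\mathrm{PGL}_p$ from that of the flag variety, and show that a short decomposition would force a nonzero Chern class to vanish. In Section~\ref{sec:strength}, which is not needed for Theorem~\ref{main:log}, we obtain the same obstruction modulo $p$ from the degree of a field extension. Both theorems are due to the authors named above; only the proofs are offered as new.

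\subsection{Structure versus randomness}

The interest of Theorem~\ref{main:log} comes largely from the comparison of partition rank with analytic rank. Over a finite field, $\lceil\ark(\det_d)\rceil=2$ for all $d\ge2$~\cite{LM}. Hence the ratio $\prk(T)/\lceil\ark(T)\rceil$ for $d$-linear forms $T$ can be as large as $(\log_2(d)+1)/2$, and any bound on it must depend on $d$. Theorem~\ref{main:prime} raises this to $d/2-o(d)$~\cite{CZ}. We do not revisit the results of~\cite{LM} on random forms or on the classification of slice rank decompositions.

\section{Partition rank of the determinant}

In this section we prove Theorem~\ref{main:log}, and then recall why it is tight for $n=4$.

\subsection{Partition rank lower bound}\label{subsec:lower}

We first solve triangular systems of multilinear equations.

\begin{lemma}\label{lem:triangular}
Let $Q_1,\ldots,Q_r$ be multilinear forms, each in a nonempty subset of the rows $x_1,\ldots,x_n\in\F^n$. Suppose that, for every $i$, the form $Q_i$ involves none of $x_1,\ldots,x_i$. Then all the $Q_i$ vanish at some basis $(v_1,\ldots,v_n)$ of $\F^n$.
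\end{lemma}

\begin{proof}
Assign each $Q_i$ to the lowest-numbered row that it involves. Only forms with $i<j$ can be assigned to $x_j$, so there are at most $j-1$ of them. Choose $v_n,v_{n-1},\ldots,v_1$ in this order. Once $v_{j+1},\ldots,v_n$ are substituted, the forms assigned to $x_j$ are linear forms in $x_j$ alone. Their common kernel has dimension at least $n-j+1$, so we can take $v_j$ in this kernel and outside $\Sp(v_{j+1},\ldots,v_n)$.
\end{proof}

Every short decomposition contains such a system.

\begin{theorem}\label{thm:log}
Over any field, $\prk(\det_n)\ge\log_2(n)+1$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Suppose that $\det_n=\sum_{i=1}^rQ_iR_i$ is a partition rank decomposition with $n>2^{r-1}$. We define sets of rows $S_{r+1}\supseteq S_r\supseteq\cdots\supseteq S_1$, starting from the set $S_{r+1}$ of all rows. Given $S_{i+1}$, swap $Q_i$ and $R_i$ if necessary so that $R_i$ involves at least half of the rows in $S_{i+1}$, and let $S_i$ be the set of rows in $S_{i+1}$ that $R_i$ involves. Then $Q_i$ involves no row of $S_i$, and
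\[
|S_i|\ \ge\ n/2^{\,r+1-i}\ >\ 2^{\,i-2}\ \ge\ i-1 .
\]
Renumber the rows so that each of the nested sets $S_i$ is an initial segment; this changes $\det_n$ at most by a sign. Since $|S_i|\ge i$, the form $Q_i$ involves none of $x_1,\ldots,x_i$. By Lemma~\ref{lem:triangular}, every summand vanishes at some basis of $\F^n$. The determinant does not, a contradiction.
\end{proof}

\begin{remark}
The only property of $\det_n$ that we used is that it is nonzero on bases. What the argument shows is that fewer than $\log_2(n)+1$ products $Q_iR_i$, whatever their sum, always vanish simultaneously at some invertible matrix over $\F$.
\end{remark}

\subsection{Partition rank upper bound}

Let $n\ge4$ be even, let $\Omega$ be an alternating $n\times n$ matrix with Pfaffian $1$, and put $\omega(x,y)=x\Omega y^t$. The classical identity $\Pf(X\Omega X^t)=\det(X)\Pf(\Omega)$, with the left side expanded along its first row, reads
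\[
\det_n=\sum_{j=2}^n(-1)^j\,\omega(x_1,x_j)\cdot\Pf\big(\omega(x_a,x_b)\big)_{a,b\notin\{1,j\}} .
\]
Thus $\prk(\det_n)\le n-1$ for even $n\ge4$. Together with Theorem~\ref{thm:log}, this gives $\prk(\det_4)=3$, which is~\cite[Theorem~3]{LM}. The three-term expansion found there is the case in which all entries of $\Omega$ above the diagonal equal $1$.

\section{Strength of the determinant}\label{sec:strength}

In this section we prove Theorem~\ref{main:prime}. Again we look for an invertible matrix at which all summands vanish. This time we look inside a \emph{field} of matrices, where it is enough for the matrix to be nonzero. Fields of matrices are a known tool for bounding the dimension of linear spaces of singular matrices; see Wigderson~\cite{Wigderson} and the references there. Here we use them against equations of higher degree.

\subsection{Zeros of degree prime to \texorpdfstring{$p$}{p}}

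We use B\'ezout's theorem over an arbitrary field $K$, in the following form~\cite[\S2.5 and \S8.4]{Fulton}. A \emph{subvariety} is an integral closed $K$-subscheme. Projective space has degree $1$, and the degree of a closed point is the degree of its residue field over $K$.

\begin{proposition}[B\'ezout]\label{prop:bezout}
Let $Y$ be a subvariety of dimension $k\ge1$ of a projective space over $K$, and let $Q$ be a form of positive degree that does not vanish identically on $Y$. Then the irreducible components $Z$ of $Y\cap\{Q=0\}$ have dimension $k-1$, and $\deg Y\cdot\deg Q=\sum_Z m_Z\deg Z$ for some positive integers $m_Z$.
\end{proposition}

The next lemma is a version of Pfister's Nullstellensatz for $p$-fields~\cite[Chapter~4]{Pfister}. We include the standard proof.

\begin{lemma}\label{lem:prime-to-p}
Let $p$ be a prime, and let $Q_1,\ldots,Q_r$ be forms over $K$ in $m>r$ variables, with degrees prime to $p$. Then they have a nonzero common zero over a finite extension $K'/K$ of degree prime to $p$.
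\end{lemma}

\begin{proof}
In Proposition~\ref{prop:bezout}, if $\deg Y$ and $\deg Q$ are prime to $p$, then so is $\deg Z$ for some $Z$. Start from $Y=\mathbb{P}^{m-1}_K$. For $i=1,\ldots,r$, keep $Y$ if $Q_i$ vanishes on it, and otherwise replace it by such a component of $Y\cap\{Q_i=0\}$. Before step $i$ we have $\dim Y\ge m-i\ge1$, so the proposition applies. Then continue in the same way with coordinate hyperplanes until $\dim Y=0$. The result is a closed point of degree prime to $p$ at which all the $Q_i$ vanish. Take $K'$ to be its residue field.
\end{proof}

\subsection{Strength and partition rank lower bounds}

\begin{theorem}\label{thm:prime}
Over any field, $\str(\det_p)=p$ for every prime $p$.
\end{theorem}

\begin{proof}
Row expansion gives the upper bound. Suppose that $\det_p=\sum_{i=1}^rQ_iR_i$ with $r<p$ and $0<\deg Q_i<p$. This polynomial identity holds over every extension of $\F$. Put $K=\F(t)$, and let $C$ be the companion matrix of $z^p-t$, which is irreducible over $K$ by Eisenstein's criterion. Set
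\[
X(y)=y_0I+y_1C+\cdots+y_{p-1}C^{p-1}.
\]
By Lemma~\ref{lem:prime-to-p}, the forms $Q_i(X(y))$ have a common zero $y\ne0$ over an extension $K'/K$ of degree prime to $p$. Hence $\det_p(X(y))=0$.

On the other hand, if $\theta$ is a root of $z^p-t$, then $p=[K(\theta):K]$ divides $[K'(\theta):K']\,[K':K]$. Thus $[K'(\theta):K']=p$, so $z^p-t$ is still irreducible over $K'$. Therefore $K'[C]\cong K'[z]/(z^p-t)$ is a field with basis $I,C,\ldots,C^{p-1}$. Its nonzero element $X(y)$ is invertible, a contradiction.
\end{proof}

Chen and Zhao pass to general $n$ by proving that $\prk(\det_n)$ is monotone in $n$~\cite[Lemma~5.1]{CZ}. For our purposes a single substitution is enough.

\begin{corollary}\label{cor:prime}
Over any field, $\prk(\det_n)\ge p$ for every prime $p\le n$.
\end{corollary}

\begin{proof}
Suppose that $\det_n=\sum_{i=1}^rQ_iR_i$ is a partition rank decomposition with $r<p$. Name the factors so that every $R_i$ involves row $1$. Since $r+1\le p\le n$, there is a set $S$ of $p$ rows that contains row $1$ and a row involved in each $Q_i$. Replace all entries outside the $S\times S$ block by those of the identity matrix. Then $\det_n$ becomes $\det_p$, and each factor becomes a multilinear form, possibly zero, in a nonempty subset of $S$. So $\str(\det_p)\le r<p$, contradicting Theorem~\ref{thm:prime}.
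\end{proof}

\begin{remark}
Corollary~\ref{cor:prime} gives a second proof of Theorem~\ref{main:log}. Let $p$ be the largest prime not exceeding $n$. If $n\ge5$, Bertrand's postulate gives $n<2p\le2^{p-1}$, and $n\le2^{p-1}$ also holds for $n=2,3,4$.
\end{remark}

\end{document}
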